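# Newton's equation with quadratic drag force has exactly two families of solvable potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all analytic potentials in which one-dimensional motion with quadratic drag can be solved explicitly for both signs of the velocity. We require only that some function of the position be a finitely many-valued (algebroid) function of time, and we prescribe neither the change of variable nor the special functions. The force must then be $a+be^{\lambda x}+ce^{-\lambda x}$ with $\lambda=2\kappa$ or $\lambda=\kappa/2$, where $\kappa$ is twice the drag coefficient divided by the mass. The first family was found by Takahashi [arXiv:1712.09189] and reported to be exhaustive. The second is absent from that list, is also solved by elliptic functions, and contains Euler's tautochrone as a limit. For every confining member of either family we construct the global solution starting from rest and derive its $t^{-1}$ decay with an error estimate.

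*Keywords*: quadratic drag force, solvable potentials, elliptic functions, algebroid functions, monodromy

## 1. Introduction

Exact solutions of nonlinear oscillators serve as benchmarks for approximate methods, especially when the equation is not smooth. Quadratic drag is one of the oldest examples of this kind. The speed can always be found as a function of position, but the position can rarely be found as a function of time. A list of the cases where this is possible is conclusive only if it does not depend on the substitutions one happens to try.

We consider

$$M\ddot x+\gamma(\operatorname{sgn}\dot x)\dot x^2+U'(x)=0,\qquad \kappa:=\frac{2\gamma}{M}, \tag{1}$$

where $M,\gamma>0$ and $U$ is real analytic on an interval. Our problem is the following: *find every $U$ for which (1) can be solved explicitly in both directions, allowing an arbitrary change of the position variable.* With the definition of solvability given in Sec. 2, the answer is

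$$U'(x)=a+be^{\lambda x}+ce^{-\lambda x},\qquad \lambda=2\kappa\ \text{ or }\ \lambda=\kappa/2, \tag{2}$$

with real $a,b,c$.

The closest earlier work is Takahashi's [1]. It fixes the variables $e^{\pm\kappa x}$ and requires the radicands in the time integral to be polynomials of degree at most four. This gives the family $\lambda=2\kappa$, whose Toda limit is then solved globally by extending the matching construction of Van Gorder [2]. The list in [1] is stated to be exhaustive within elementary and elliptic functions. The family $\lambda=\kappa/2$ shows that it is not. Our main task is to prove that nothing else is missing, even in a much larger class of functions.

Several ingredients are known. The reduction of each half of (1) to a conservative system is classical; see [3] for a recent account. One limiting member of the family $\lambda=\kappa/2$ is the tautochrone in a resisting medium [4, 5]. Recovering the branches of an inverse potential from the periods goes back to Abel, and was used by Chalykh and Veselov [6] to classify rational isochronous potentials. The cubic and sextic models of Sec. 4.3 are the autonomous potentials of the first and fourth Painlevé equations [7]. Recent studies of closed-form motion include elliptic dynamics from Heun pencils [8], equations transformable to an elliptic normal form [9], and individual orbits expressible in radicals [10]. These concern a single analytic equation, whereas the rigidity in (2) comes from imposing solvability on both halves of (1).

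Section 2 gives the implicit solution and defines solvability. Section 3 exhibits the two families, and Sec. 4 proves that there are no others. Sections 5 and 6 construct the solutions, and Sec. 7 gives their asymptotics. Section 8 summarizes the results and their limits.

## 2. Implicit solution and the meaning of solvability

Put

$$y=e^{\kappa x/2},\qquad \eta=1/y,\qquad f=\kappa U'(x)/M .$$

Equation (1) becomes $\ddot y=-yf/2$ for $\dot x>0$ and $\ddot\eta=\eta f/2$ for $\dot x<0$. Hence

$$\dot y^2=C-V,\qquad dV=yf\,dy\qquad(\dot x>0), \tag{3}$$

$$\dot\eta^2=C-W,\qquad dW=-\eta f\,d\eta\qquad(\dot x<0). \tag{4}$$

The constant $C$ labels the motions in each direction. The implicit solutions are

$$t=\int\frac{dy}{\sqrt{C-V}},\qquad t=\int\frac{d\eta}{\sqrt{C-W}}, \tag{5}$$

and the two effective potentials are tied by

$$dV=y^4\,dW. \tag{6}$$

This relation is symmetric under $(y,V)\leftrightarrow(\eta,W)$.

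A function $z(t)$ is *algebroid* if it satisfies an equation $z^m+c_1(t)z^{m-1}+\dots+c_m(t)=0$ whose coefficients are meromorphic in the whole complex $t$-plane. This class is closed under differentiation and algebraic operations. It contains the rational, exponential and elliptic functions, as well as quotients of theta functions of any genus with arguments linear in $t$.

**Definition.** The potential $U$ is *solvable* if, for each direction of motion, there is a nonconstant analytic function $\phi$ on some subinterval such that $\phi(x(t))$ is algebroid for uncountably many values of $C$.

The function $\phi$ and the subinterval may depend on the direction. The function must not depend on $C$, since otherwise $\phi=t(x)$ would make every potential solvable.

The definition also covers the case where only the velocity is known to be algebroid. By (1), $U'(x(t))$ is then algebroid too. We may therefore take $\phi=U'$, unless $U'$ is constant and so already of the form (2).

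## 3. Finding the solvable potentials

If $\lambda=\kappa/2$ in (2), then $f=f_1y+f_0+f_{-1}y^{-1}$, and both effective potentials are cubic:

$$V=\tfrac13f_1y^3+\tfrac12f_0y^2+f_{-1}y,\qquad W=-\tfrac13f_{-1}\eta^3-\tfrac12f_0\eta^2-f_1\eta. \tag{7}$$

Thus $y(t)$ and $\eta(t)$ are elliptic functions or their elementary degenerations. In the variables $e^{\pm\kappa x}$ the radicands contain half-integer powers, which is why the test in [1] misses this family.

If $\lambda=2\kappa$, then $f=f_4y^4+f_0+f_{-4}y^{-4}$. As in [1], $z=y^2$ obeys

$$\dot z^2=-\tfrac23f_4z^4-2f_0z^2+4Cz+2f_{-4}, \tag{8}$$

and $\eta^2$ obeys an equation of the same form. Both families are therefore solvable. Our main result is the converse.

**Theorem.** *A real-analytic potential is solvable if and only if it satisfies (2).*

In particular, the harmonic, Duffing and pendulum potentials are not solvable for any $\gamma>0$. Both directions are needed in the hypothesis. For example, $U'\propto e^{\kappa x}$ gives $V\propto y^4$ and is solvable for $\dot x>0$.

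We will use the following classical fact [11, §20.6]. If $R(z)=b_0z^4+4b_1z^3+6b_2z^2+4b_3z+b_4$ has degree three or four and simple roots, the periods of $dz/\sqrt R$ form the lattice with Weierstrass invariants

$$g_2=b_0b_4-4b_1b_3+3b_2^2,\qquad g_3=b_0b_2b_4+2b_1b_2b_3-b_2^3-b_0b_3^2-b_1^2b_4. \tag{9}$$

## 4. Completeness of the two families

Let $U$ be solvable and nonconstant. Sections 4.1 and 4.2 show that $V$ and $W$ are algebraic functions of $y$. Section 4.3 sorts these functions into three types. Section 4.4 uses (6) to show that they are rational, and Sec. 4.5 reads off the force. Every statement about $(y,V)$ also holds for $(\eta,W)$.

### 4.1. Only elementary and elliptic time dependence can occur

*For uncountably many $C$, there is a function $u_C(t)$ of the form $t$, $\cos\mu t$ with $\mu\in\mathbb C\setminus\{0\}$, or $\wp(t)$, such that $V$ and $u_C$ are algebraically dependent along the motion.*

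Uncountably many of the given motions pass with nonzero velocity through one point where $\phi'\ne0$. Near that point, $z=\phi(x)$ satisfies

$$\dot z^2=R_C(z):=P(z)+CQ(z),\qquad Q=(dz/dy)^2,\quad P=-VQ .$$

Call $C$ exceptional if two different analytic continuations of the pair $(P,Q)$ to the same point give the same germ $R_C$. Two given continuations account for at most one $C$. The point may be taken in a countable dense set, and there are only countably many continuations to each point (the Poincaré–Volterra theorem). So the exceptional values are countable, and we discard them.

For a remaining $C$, the graph of $z(t)$ lies in an irreducible analytic curve in $\mathbb C\times\mathbb P^1$ with finitely many sheets over the $t$-plane. The translations of $t$ that preserve this curve form a group $H$, which is discrete because $z$ is nonconstant. Let $Y_C$ be the normalization of the curve modulo $H$.

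According as $H$ has rank $0$, $1$ or $2$, take $u_C=t$, $\cos\mu t$ or $\wp(t)$, with period group $H$. After its poles are removed, $u_C:Y_C\to\mathbb C$ is proper and of finite degree.

At a point of $Y_C$ where $z$ is a local coordinate, $\dot z^2$ is a continuation of $R_C$. This germ determines $t(z)$ up to a sign and an additive constant. If both $t(z)$ and $t(z)+\tau$ occur on the curve, then $\tau\in H$ by irreducibility. Hence at most two points of $Y_C$ carry a given germ of $R_C$.

Now take two remaining values $C_1\ne C_2$. Let $Z$ be the normalization of the component of

$$\{(p_1,p_2)\in Y_{C_1}\times Y_{C_2}:z(p_1)=z(p_2)\}$$

that contains the real motions. Outside a countable set, each point of $Z$ carries a continuation of $(P,Q)$. There $p_1$ determines $R_{C_1}$. Since $C_1$ is not exceptional, it also determines $(P,Q)$ and $R_{C_2}$, leaving at most two choices for $p_2$. The same holds with the indices exchanged. The projections $Z\to Y_{C_i}$ are open, so they are at most two-to-one everywhere.

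The map $(u_{C_1},u_{C_2})$ from $Z$ minus the poles to $\mathbb C^2$ is proper. By Remmert's theorem its image is a closed analytic curve. This curve meets horizontal and vertical lines in a bounded number of points, so it has finite area in $\mathbb P^1\times\mathbb P^1$. A closed analytic curve in $\mathbb C^2$ with this property is algebraic, by the theorems of Bishop and Chow [12, 13].

Thus $u_{C_2}$ is algebraic over $\mathbb C(u_{C_1})$. Each $du_C/dt$ is algebraic over $\mathbb C(u_C)$. If $t_1,t_2$ are the times along the two motions, it follows that

$$\left(\frac{dt_1}{dt_2}\right)^2=\frac{C_2-V}{C_1-V}$$

is algebraic over $\mathbb C(u_{C_1})$. So is $V$, which proves the claim.

### 4.2. The two directions force an algebraic potential

Put $g=dV/dy=yf$ and $h=dW/d\eta=-f/y$. By Sec. 4.1, $g=\dot V/\sqrt{C-V}$ is algebraic over $\mathbb C(V)$. Likewise $h$ is algebraic over $\mathbb C(W)$.

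If $g$ or $h$ is constant, then $f\propto y^{\mp1}$ and (2) holds. Otherwise $dg/dy=\mathcal A(g)$ and $dh/d\eta=\mathcal B(h)$ for algebraic functions $\mathcal A,\mathcal B$. Since $dg/dy=yf_y+f$ and $dh/d\eta=yf_y-f$, we obtain

$$\mathcal A(g)-\mathcal B(h)-2\sqrt{-gh}=0. \tag{10}$$

Regard the left side as a function of two independent variables. None of its branches vanishes identically, because the mixed second derivative is nonzero. The product of the branches therefore gives a nontrivial algebraic relation between $g$ and $h$. As $y^2=-g/h$, both $V$ and $W$ are algebraic over $\mathbb C(y)$.

By (6), $dW/dy\in\mathbb C(y,V)$. The average of the conjugates of $W$ over this field has the same derivative as $W$, so $W$ itself lies in the field. By symmetry,

$$\mathcal K:=\mathbb C(y,V)=\mathbb C(y,W).$$

Let $S$ be the compact Riemann surface of $\mathcal K$, and let $n$ be the degree of $y$ on $S$. For a nonconstant $F\in\mathcal K$, put $\nu_p(F)=1+\operatorname{ord}_p dF$. This is the local degree of $F$ at $p$, taken with a minus sign at a pole, so it is never zero. Equation (6) gives

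$$\nu_p(V)-\nu_p(W)=4\operatorname{ord}_p y\qquad(p\in S). \tag{11}$$

### 4.3. Three types of algebraic potential

*The pair $(y,V)$ belongs to one of the following types.*

**I.** There are $k\ge0$, distinct numbers $a_j$, and polynomials $r_0,\dots,r_k$ with $r_1,\dots,r_k\ne0$, such that

$$y=r_0(V)+\sum_{j=1}^k\sqrt{V-a_j}\;r_j\!\left(\frac1{V-a_j}\right). \tag{12}$$

The $2^k$ choices of signs give distinct branches, so $V:S\to\mathbb P^1$ is a Galois cover with group $(\mathbb Z/2)^k$. For $k\ge1$ it ramifies exactly over $a_1,\dots,a_k,\infty$, with $2^{k-1}$ points of local degree two over each.

**II.** The poles of $y$ are simple. They are exactly the poles of $V$, and these are triple. Either $n=1$, or $n=2$ and $S$ is a sphere with a coordinate $s$ in which $V$ is an affine function of $s^3+s^{-3}$.

**III.** The poles of $y$ are simple and are sixth-order poles of $V$. There is a constant $y_*$ such that $y\mapsto2y_*-y$ permutes the branches of $y(V)$. The function $V$ has at most one further pole. That pole is double, and $y=y_*$ there.

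To prove this, we study the periods of the time integral (5).

**Periods.** Let $\Delta\subset\mathbb C$ consist of the finite critical values of $V$ and its finite values at poles of $y$. For $C\notin\Delta$, let $S_C$ be the surface of $\mathcal K(\sqrt{C-V})$, and put $\omega_C=dy/\sqrt{C-V}$. The periods of $\omega_C$, including those around poles, continue analytically along every path in $\mathbb C\setminus\Delta$.

A pole of $y$ where $V$ is finite gives a multiple pole of $\omega_C$. At a pole of $V$, let $V^\alpha$ be the leading nonconstant power in $y$. There $\omega_C$ is regular if $\alpha<1/2$ and has a multiple pole if $\alpha>1/2$. If $\alpha=1/2$, it has a simple pole whose residue is independent of $C$. It has no other poles.

Let $v=\sum c_\alpha(V-a)^\alpha$ be the Puiseux series of a branch of $y$ at $a\in\Delta$, and take $C$ near $a$. A turn around $a$ affects only $v$, and a turn around $C$ affects only the square root. The Pochhammer double loop around $a$ and $C$ therefore closes on $S_C$. Substituting $V-a=(C-a)s$ and using the beta integral term by term gives the period

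$$\Pi v(C)=4\pi^{3/2}\sum_\alpha\frac{\varepsilon_\alpha\,c_\alpha\,(C-a)^{\alpha-1/2}}{\Gamma(-\alpha)\,\Gamma(\alpha+\frac12)}, \tag{13}$$

where the $\varepsilon_\alpha$ are phases independent of $v$. For a series $\sum c_\alpha V^\alpha$ at infinity, the substitution $V=C/s$ gives the same formula with $a=0$. The only exponents annihilated by (13) are $0,1,2,\dots$ and $-\frac12,-\frac32,\dots$.

One of the three kinds of $u_C$ occurs for uncountably many $C$ in some disc avoiding $\Delta$. For such $C$, the functions $u_C$ and $\dot u_C$ are meromorphic on a finite cover of $S_C$. Some multiple of every cycle lifts to this cover.

**The elementary cases.** If $u_C=t$, all periods vanish. If $u_C=\cos\mu t$, then $\omega_C=(i\mu)^{-1}d\log e^{i\mu t}$ has only simple poles, and has at least one. Every period is then a rational multiple of $2\pi i$ times a residue.

In both cases the periods lie in a fixed countable set for uncountably many $C$, so they are constant. By (13), the only exponents of $y$ at a finite point are $0,1,2,\dots$ and $\frac12,-\frac12,-\frac32,\dots$.

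Let $\mathcal M$ be the span of the functions $(V-a)^{1/2-j}$ with $a\in\Delta$ and $j=0,1,2,\dots$. It is invariant under monodromy, and a loop around a point of $\Delta$ changes any branch of $y$ by an element of $\mathcal M$. These loops generate the monodromy group, so $y$ differs from the average of its branches by an element of $\mathcal M$. The average is rational and has no negative integer exponents at finite points, so it is a polynomial. This is type I.

**The elliptic case: growth of the invariants.** Suppose $u_C=\wp$. Then $\omega_C$ is holomorphic. Hence $y$ is finite wherever $V$ is, and the largest exponent $\alpha_0$ of its branches at infinity satisfies $0<\alpha_0<1/2$.

For uncountably many $C$, the periods span a rational vector space of dimension at most two. There are only countably many systems of integer relations among them, so one such system holds identically in $C$. The periods of a nonzero holomorphic differential span $\mathbb C$ over $\mathbb R$. They therefore form a lattice $\Lambda_C$ with a locally holomorphic basis, for all $C\notin\Delta$. Its invariants $g_2(C)$ and $g_3(C)$ are single-valued and holomorphic.

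Integration of $\omega_C$ maps $S_C$ onto $\mathbb C/\Lambda_C$ with a degree $D$ independent of $C$. Hence

$$D\operatorname{area}(\mathbb C/\Lambda_C)=2\int_S\frac{|dy|^2}{|C-V|}, \tag{14}$$

where $|dy|^2$ is the area element pulled back by $y$. For bounded $C$, the right side is bounded below by a positive constant. For large $C$, the region $|C|<|V|<2|C|$ contributes at least a constant times $|C|^{2\alpha_0-1}$.

Let $\ell$ be the length of a shortest nonzero period, and let $\tau$ be the period ratio in the standard fundamental domain. The area equals $\ell^2\operatorname{Im}\tau$. The Schwarz–Pick lemma on a punctured disc gives $\operatorname{Im}\tau=O(\log(1/|C-a|))$ near $a\in\Delta$, and $\operatorname{Im}\tau=O(\log|C|)$ near infinity.

Moreover, $\max(|g_2|^{1/4},|g_3|^{1/6})$ is comparable to $1/\ell$ with absolute constants. Indeed, for $\ell=1$ the invariants are bounded and have no common zero, including at the cusp.

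It follows that $g_2$ and $g_3$ grow at most like powers of a logarithm near $\Delta$, and at most polynomially at infinity. They are therefore polynomials. For large $C$, (14) bounds $\ell$ below by a constant times $|C|^{\alpha_0-1/2}(\log|C|)^{-1/2}$, while (13) gives $\ell=O(|C|^{\alpha_0-1/2})$. Thus

$$\tfrac12-\alpha_0=\max\left(\tfrac14\deg g_2,\ \tfrac16\deg g_3\right). \tag{15}$$

This leaves $\alpha_0=\frac13,\frac14,\frac16$. The value $\frac14$ is impossible, because (11) would give $\nu_p(W)=0$ at a point where $y\sim V^{1/4}$.

**The elliptic case: a model with the same periods.** We construct a rational potential $\widetilde V(w)$ for which the periods of $dw/\sqrt{C-\widetilde V}$ lie in $\Lambda_C$.

If $\alpha_0=\frac13$, then $g_2$ is constant and $\deg g_3=1$. In (9), take $b_0=b_2=0$ and $b_4=C+e$. The equations $g_2=-4b_1b_3$ and $g_3=-b_1^2(C+e)$ can be solved for constants $b_1\neq0$, $b_3$ and $e$. Put $\widetilde V(w)=C-R(w)$.

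If $\alpha_0=\frac16$, then $\deg g_2\le1$ and $\deg g_3=2$. Take $b_3=C+e$, with the other $b_j$ constant, and match coefficients in (9) as follows.

- The $C^2$ term of $g_3$ fixes $b_0\ne0$, and the $C$ term of $g_2$ fixes $b_1$.
- The $C$ term of $g_3$ makes $e$ an affine function of $b_2$.
- The constant term of $g_2$ makes $b_0b_4+3b_2^2$ an affine function of $b_2$.
- The constant term of $g_3$ then gives a cubic equation with leading term $-4b_2^3$, which has a root.

Put $\widetilde V(w)=C-R(w^2)/(4w^2)$. This is independent of $C$, and $dw/\sqrt{C-\widetilde V}=dz/\sqrt{R(z)}$ with $z=w^2$.

In either case, let $w_j(V)$ be the branches of the inverse of $\widetilde V$. They sum to zero, are finite at finite $V$, and are $O(V^{\alpha_0})$ at infinity. Let $y_*$ be the average of the branches of $y$, which is constant by Liouville's theorem. We claim that

$$y-y_*=\sum_jq_jw_j(V),\qquad q_j\in\mathbb Q. \tag{16}$$

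Let $L$ be the rational span of the $w_j$ and all branches of $y-y_*$, taken in a sector at infinity. A finite monodromy group $G$ acts on $L$, and $L$ contains no nonzero constant. Let $\sigma\in G$ be the monodromy at infinity.

The map $\Pi$ at infinity sends $L$ into the rational span of a holomorphic basis of $\Lambda_C$, so it has rank at most two. An element of its kernel has only the exponents $0,-\frac12,-\frac32,\dots$ and is fixed by $\sigma^2$. Hence $\sigma^2-1$ has rank at most two on $L$.

On the other hand, every nonzero invariant subspace $L'$ contains an unbounded element. Otherwise Liouville's theorem, applied to symmetric functions of conjugates, would make all its elements constant. So for some $0<\beta<1/2$, the coefficient of $V^\beta$ is a nonzero functional on $L'$. The nonreal number $e^{2\pi i\beta}$ and its conjugate are then eigenvalues of $\sigma$ on $L'$, so $\sigma^2-1$ has rank at least two there.

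By Maschke's theorem, $L$ is irreducible. It therefore equals the span of the $w_j$, which proves (16).

**Types II and III.** Let $\rho=e^{2\pi i/3}$. If $\alpha_0=\frac13$, Cardano's formula makes $V$ an affine function of $s^3+\delta s^{-3}$, with $\delta\in\{0,1\}$ and $w_j\propto\rho^js+\delta\rho^{-j}s^{-1}$. By (16), $y-y_*\propto qs+\delta\bar qs^{-1}$ with $q\ne0$. Every branch is a series in $V^{1/3}$ with leading exponent $\frac13$. Either $\mathcal K=\mathbb C(y)$, or $\delta=1$ and $\mathcal K=\mathbb C(s)$. This is type II.

If $\alpha_0=\frac16$, the branches of the model are $\pm w_1,\dots,\pm w_4$. The first three are odd series in $V^{1/6}$, with leading terms proportional to $\rho^jV^{1/6}$. The fourth is an odd series in $V^{-1/2}$; when $b_4=0$ it is absent, and we omit the fourth coordinate below.

Thus $\sigma^3=-1$, while $\sigma^2$ permutes $w_1,w_2,w_3$ cyclically and fixes $w_4$. The group $G$ acts by signed permutations. When $b_4\ne0$ it makes an even number of sign changes, since $w_1w_2w_3w_4$ is a nonzero constant.

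By Maschke's theorem, the surjection $\mathbb Q^4\to L$ in (16) has an equivariant section. This identifies the branches of $y-y_*$ with one orbit of vectors $(q_j)$. If $q_1,q_2,q_3$ are not all equal, the branch has leading exponent $\frac16$. It gives a simple pole of $y$ and a sixth-order pole of $V$.

A vector $(q,q,q,r)$ is negated by $\sigma$. Together with its negative, it gives one double pole of $V$, at which $y=y_*$. Two such vectors in one orbit have the same $|q|$, $|r|$ and $q^3r$, so they agree up to sign. There is therefore at most one double pole. Finally, $\sigma^3=-1$ gives the symmetry $y\mapsto2y_*-y$. This is type III.

### 4.4. Compatibility of the two directions

*We show that $n=1$.* By symmetry, three cases suffice.

**(i) $V$ is of type III.** By (11), every pole of $y$ is a double pole of $W$. So $W$ is not of type II. If $W$ is of type III, it has at most one double pole, and $n=1$.

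Suppose $W$ is of type I, and write $\eta$ as in (12), with $k\ge1$. All zeros of $\eta$ are simple and lie among the $2^{k-1}$ poles of $W$. Hence $n\le2^{k-1}$. Also $r_0=0$, since the other terms have only half-integer exponents at infinity.

A pole of $W$ corresponds to a pair of opposite sign vectors $\pm(\epsilon_1,\dots,\epsilon_k)$. It is a zero of $\eta$ if $\sum\epsilon_jr_j(0)=0$, and a simple pole of $\eta$ otherwise.

Each nonconstant $r_j$ gives $\eta$ at least $2^{k-1}$ poles over $a_j$. If there is such an $r_j$, it is therefore the only one, and every pole of $W$ is a zero of $\eta$. Then all $r_j(0)$ vanish, so none of the $r_j$ is a nonzero constant. Thus $k=1$ and $n=1$.

If all $r_j$ are constant, counting zeros and poles shows that exactly half of the sums $\sum\epsilon_jr_j$ vanish. Changing one sign turns a vanishing sum into a nonvanishing one. By counting, it also does the reverse. Changing two signs in a vanishing sum then gives $\epsilon_ir_i+\epsilon_jr_j=0$ for all $i\ne j$. This forces $k=2$, and again $n=1$.

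**(ii) $V$ is of type II and $W$ is of type I or II.** Suppose $n=2$. Then $\nu(V)$ equals $-3$ at $s=0,\infty$, equals $2$ at the sixth roots of unity, and equals $1$ elsewhere.

We have $\nu(W)\ge-3$ everywhere. By (11), the two zeros of $y$ are therefore simple, and they are the only poles of $W$. Such a pole is double if it is a sixth root of unity, and triple otherwise. Also $\nu(W)=1$ at $s=0,\infty$.

If $W$ is of type I, both poles are double and $k=2$. The ramification points of $W$ are then exactly the sixth roots of unity. But they are also the fixed points of the involutions in a Klein four-group, so they are Möbius equivalent to $0,\infty,\pm1,\pm i$. These six points do not lie on one circle, a contradiction.

If $W$ is of type II, both poles are triple. Let $\tilde s$ be the coordinate belonging to $W$. The points with $\nu(W)=2$ are given both by $s^6=1$ and by $\tilde s^6=1$. A Möbius map preserving the sixth roots of unity preserves or reverses their cyclic order, so $\tilde s$ is a constant times $s^{\pm1}$. The poles of $W$ then lie at $s=0,\infty$, again a contradiction.

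**(iii) Both are of type I.** All values of $\nu(V)$ and $\nu(W)$ lie in $\{\pm1,\pm2\}$. By (11), every zero or pole of $y$ is simple, and $\{\nu(V),\nu(W)\}=\{2,-2\}$ there. Elsewhere $\nu(V)=\nu(W)$. Hence $V$ and $W$ have the same nonempty set $E$ of ramification points, and every pole of $y$ is a pole of $V$.

If $k=1$ for $V$, there is only one such pole, so $n=1$. If $k\ge2$, then $E$ has at least six points, and the automorphisms of $S$ preserving $E$ form a finite group. Its point stabilizers are cyclic, so each point of $E$ is fixed by exactly one involution of this group.

These involutions generate the deck group of $V$ and also that of $W$. The two groups therefore coincide, and $W$ is a Möbius function of $V$. By (6), $y^2$ is an affine function of $V$. This contradicts $[\mathcal K:\mathbb C(V)]=2^k\ge4$.

### 4.5. Reading off the force

Since $n=1$, the function $V$ is rational in $y$. It is either a polynomial of degree at most three or of the form

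$$V=\sum_{j=-1}^{3}v_j\,(y-y_*)^{2j}. \tag{17}$$

For types II and III this follows directly from their descriptions. For type I with $k=0$, $V$ is linear. For type I with $k\ge1$, $r_0$ is a constant $y_*$, because otherwise $y$ would have a multiple pole. Reversing all signs in (12) then shows that $V$ is even in $y-y_*$. Its poles are double and lie at $y=y_*$ or $y=\infty$, which gives (17). The same alternatives hold for $W$ as a function of $\eta$.

If $v_{-1}\ne0$ and $y_*\ne0$, then $dW=y^{-4}dV$ has residue $-20v_{-1}y_*^{-6}$ at $y_*$. This is impossible for a rational $W$. So $V$ and $W$ are Laurent polynomials, and so is $f=\sum f_jy^j$.

The term $f_jy^j$ contributes $y^{j+2}$ to $V$ and $\eta^{2-j}$ to $W$. The absence of logarithms gives $f_{\pm2}=0$. The only negative power allowed in $V$ or $W$ is $-2$, so $f_j=0$ for $|j|=3$ and for $|j|>4$.

If $f_4$ or $f_{-4}$ is nonzero, one of the two potentials has the form (17) centered at zero. Then $f$ is even, and $f=f_4y^4+f_0+f_{-4}y^{-4}$. Otherwise $f=f_1y+f_0+f_{-1}y^{-1}$. These are the two families (2), and the theorem is proved. ∎

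## 5. Solutions for $\dot x\gtrless0$

Up to a translation and an additive constant, the confining members of (2) are

$$U(x)=\frac{M\Omega^2}{\lambda^2}\bigl[\cosh\lambda x-1+\theta(\sinh\lambda x-\lambda x)\bigr],\qquad \Omega>0,\quad|\theta|\le1. \tag{18}$$

The endpoints $\theta=\pm1$ are Toda potentials. Reflection in $x$ replaces $\theta$ by $-\theta$, so it suffices to describe a swing to the right. Let $X_\theta(t;A)$ be the swing starting from rest at $x=-A<0$, and let $T_\theta(A)$ be its duration.

**I. The case $\lambda=\kappa/2$, $\theta>-1$.** Put $y_0=e^{-\kappa A/2}$. Equations (3) and (7) give

$$\dot y^2=\tfrac13\Omega^2(1+\theta)(y_+-y)(y-y_0)(y-y_-),$$

where $y_\pm$ are the roots of

$$(1+\theta)(y^2+yy_0+y_0^2)-3\theta(y+y_0)-3(1-\theta)=0. \tag{19}$$

Since $dV/dy=\Omega^2(y-1)[(1+\theta)y+1-\theta]$, we have $y_-<y_0<1<y_+$. Therefore

$$X_\theta=\frac2\kappa\ln\left[y_+-(y_+-y_0)\operatorname{cd}^2(\omega t\,|\,m)\right],\qquad T_\theta=\frac{K(m)}{\omega}, \tag{20}$$

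where $K$ is the complete elliptic integral of the first kind and

$$m=\frac{y_+-y_0}{y_+-y_-},\qquad \omega^2=\frac{\Omega^2(1+\theta)(y_+-y_-)}{12}.$$

**II. The case $\lambda=\kappa/2$, $\theta=-1$.** Here $\ddot y=-\Omega^2(y-1)$, so

$$X_{-1}=\frac2\kappa\ln\left[1-(1-y_0)\cos\Omega t\right],\qquad T_{-1}=\frac\pi\Omega. \tag{21}$$

This is Euler's tautochronous motion [4, 5]. The return swing in the same potential is the reflection of (20) with $\theta=1$.

**III. The case $\lambda=2\kappa$.** Put $z_0=e^{-\kappa A}$. The right side of (8) is

$$R(z)=-\tfrac16\Omega^2(1+\theta)z^4+\Omega^2\theta z^2+4Cz-\tfrac12\Omega^2(1-\theta),$$

with $C$ fixed by $R(z_0)=0$. Weierstrass's inversion formula [11, §20.6] gives

$$X_\theta=\frac1\kappa\ln\left[z_0+\frac{6R'(z_0)}{24\wp(t;g_2,g_3)-R''(z_0)}\right], \tag{22}$$

with the invariants (9). The duration $T_\theta$ is half the least positive real period of $\wp$. When the discriminant vanishes, $\wp$ is replaced by its elementary limit. The cases $\theta=\pm1$ are those worked out in [1].

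## 6. Global solution

We join the swings at their turning points, as in [1, 2]. For $x(0)=-A_0<0$ and $\dot x(0)=0$, put $\theta_j=(-1)^j\theta$ and $t_0=0$, and define

$$t_{j+1}=t_j+T_{\theta_j}(A_j),\qquad A_{j+1}=X_{\theta_j}\bigl(T_{\theta_j}(A_j);A_j\bigr).$$

Then

$$x(t)=(-1)^jX_{\theta_j}(t-t_j;A_j),\qquad t_j\le t\le t_{j+1}. \tag{23}$$

Position and velocity agree at each junction, so (23) solves (1). It is of class $C^3$, because $\dot x|\dot x|$ is a $C^1$ function of $\dot x$.

For $\lambda=\kappa/2$, the matching requires only the quadratic equation (19). For the symmetric well $U\propto\cosh(\kappa x/2)-1$, it reads

$$e^{\kappa A_{j+1}/2}=\tfrac12\left(\sqrt{12-3e^{-\kappa A_j}}-e^{-\kappa A_j/2}\right). \tag{24}$$

In this well the first swing ends at $A_1<\kappa^{-1}\ln3$, however large $A_0$ is.

## 7. Asymptotics and envelopes

The mechanical energy has derivative $-\gamma|\dot x|^3$, and the origin is the only equilibrium of (18). LaSalle's invariance principle therefore gives $A_j\to0$.

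Define an analytic coordinate $\zeta=x+O(x^2)$ by

$$\int_0^xe^{\kappa s}U'(s)\,ds=\tfrac12M\Omega^2\zeta^2 .$$

Expansion gives

$$\frac1x=\frac1\zeta+\frac{2\kappa+\theta\lambda}{6}+d\,\zeta+O(\zeta^2)$$

for some constant $d$. By (3), the ends of a swing to the right have opposite values of $\zeta$. Adding the two expansions, and reflecting for swings to the left, we find

$$\frac1{A_{j+1}}-\frac1{A_j}=\frac{2\kappa+\theta_j\lambda}{3}+O(A_j^2). \tag{25}$$

The $\theta_j$ terms cancel in pairs. Hence $A_j=O(1/j)$, the errors are summable, and $1/A_j=2\kappa j/3+O(1)$.

Each swing is half an oscillation of an analytic conservative system with small-amplitude frequency $\Omega$. Thus $T_\theta(A)=\pi/\Omega+O(A^2)$ and $X_\theta=-A\cos\Omega t+O(A^2)$. It follows that $t_j=j\pi/\Omega+t_\infty+O(1/j)$ for a constant $t_\infty$. Substitution into (23) yields

$$x(t)=-\frac{3\pi}{2\kappa\Omega\,t}\cos\Omega(t-t_\infty)+O(t^{-2}). \tag{26}$$

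The envelope is the one predicted by classical averaging [14] and obtained in [1] for the Toda limit. Equation (26) confirms it for all the wells (18) and every initial amplitude, as proposed in the outlook of [1].

## 8. Discussion, summary, and outlook

The results are the following.

(a) The solvable analytic potentials for (1) are exactly the two families (2). This corrects the list in [1] and proves completeness for arbitrary changes of the position variable and arbitrary algebroid functions of time.

(b) For every confining member of both families, the motion from rest is given by (20)–(23) and decays according to (26).

Result (a) also bears on the suggestion in [1] of passing to more general special functions. As long as the resulting function of time is algebroid, this yields no further potentials. In particular, theta functions of higher genus add nothing.

Two problems lie outside the theorem. (i) We have not classified the potentials for which only the implicit solution $t(x)$ has a closed form. For example, $U'\propto e^{\lambda x}$ with generic $\lambda$ leads to incomplete beta functions but is not solvable in our sense. (ii) If the drag coefficients $\gamma_\pm$ for the two directions differ, the exponent $4$ in (6) becomes $2+2\gamma_-/\gamma_+$. Section 4.1 is unchanged, but the later steps depend on this ratio, and we leave that classification open.
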